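\documentclass[11pt,a4paper,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmno}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\oH}{\operatorname{H}}
\newcommand{\Mon}{\operatorname{Mon}}
\newcommand{\Monpr}{\operatorname{Mon}^2_{\operatorname{pr}}}
\newcommand{\Or}{\operatorname{O}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Spin}{\operatorname{Spin}}
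\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\reg}{\operatorname{reg}}
\newcommand{\pos}{\operatorname{pos}}

\title[Monodromy and projective families]{On monodromy groups of symplectic varieties and projective families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Onorati observed that the monodromy group of each known irreducible holomorphic symplectic manifold is generated by operators coming from projective families, and left open whether this is a general phenomenon. We prove it for every such manifold with $b_2\geq5$ that deforms to one with a prime exceptional divisor, and up to index two whenever $b_2\geq5$ is odd. We show that it is false for $\QQ$-factorial terminal irreducible symplectic varieties. Finally, we realise every finite index subgroup of $\SL_4(\ZZ)/\pm1$ as the locally trivial monodromy group of a simply connected primitive symplectic variety.
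\end{abstract}

\maketitle
\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section*{Introduction}
A simply connected compact K\"ahler manifold $X$ is called irreducible holomorphic symplectic when its holomorphic $2$-forms are the multiples of one symplectic form. The Beauville--Bogomolov--Fujiki form makes $\oH^2(X,\ZZ)$ a lattice of signature $(3,b_2(X)-3)$, and parallel transport along loops in families defines the monodromy group $\Mon^2(X)\subset\Or(\oH^2(X,\ZZ))$. This group has finite index, and it is the datum needed to turn Verbitsky's Torelli theorem into an effective statement (\cite{Verbitsky}, \cite{Markman:Survey}). Bakker and Lehn extended the theory to singular symplectic varieties with $b_2\geq5$ and to their locally trivial families (\cite{BakkerLehn}).

The monodromy group has been determined one deformation type at a time. Markman did it for the type $K3^{[n]}$ (\cite{Markman:Constraints}), Markman and Mongardi for the generalised Kummer type (\cite{Markman:Kummer}, \cite{Mongardi}), Mongardi and Rapagnetta for the type OG6 (\cite{MongardiRapagnetta}), and Onorati for the type OG10 (\cite{Onorati}). Singular moduli spaces of sheaves are treated in \cite{OPR} and \cite{Buelli}. In all these cases the answer is close to the full orthogonal group. One would like to know which features of these answers are general.

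Onorati singles out one such feature in the introduction of \cite{Onorati}: for the four known smooth types the monodromy group is generated by operators that come from projective families, and no general reason for this was known. To make the question precise, let $\Monpr(X)\subset\Mon^2(X)$ be the subgroup generated by the polarised monodromy operators of all the projective deformations of $X$, carried to $X$ by parallel transport (Definition~\ref{defn:pr}). Is $\Monpr(X)$ equal to $\Mon^2(X)$?

Our first result gives a reason that does not depend on the deformation type.
\begin{thmno}[Theorem~\ref{thm:smooth}]
Let $X$ be an irreducible holomorphic symplectic manifold with $b_2(X)\geq5$. Then $\Monpr(X)$ has finite index in $\Mon^2(X)$, and the index is at most $2$ if $b_2(X)$ is odd. If some deformation of $X$ contains a prime exceptional divisor, then $\Monpr(X)=\Mon^2(X)$.
\end{thmno}
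Each known type of dimension at least $4$ was constructed as a resolution with an exceptional divisor, and a $K3$ surface deforms to one with a $(-2)$-curve. So the theorem recovers Onorati's observation without any of the computations above.

Our main result is that the equality fails for singular varieties, already in the class closest to the smooth one.
\begin{thmno}[Theorem~\ref{thm:main}]
Let $p\equiv1\pmod 4$ be a sufficiently large prime and $N>1$ a power of $p$. There are a projective, $\QQ$-factorial and terminal irreducible symplectic variety $X$ with $b_2(X)=7$, and a lattice $\Lambda\subset\oH^2(X,\QQ)$ of rank $7$ preserved by $\Mon^2(X)$, such that the image of $\Mon^2(X)$ in $\GL(\Lambda/N\Lambda)$ is exactly $\{\pm\id\}$. In particular $\Monpr(X)\neq\Mon^2(X)$.
\end{thmno}
The last assertion follows from the first, since an isometry congruent to $-\id$ modulo $p$ cannot fix a polarisation. The theorem also shows that the monodromy group of an irreducible symplectic variety can have arbitrarily deep level.

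In the larger class of primitive symplectic varieties, which is the setting of \cite{BakkerLehn}, one can prescribe the monodromy group.
\begin{thmno}[Theorem~\ref{thm:all}]
Let $\Gamma$ be any finite index subgroup of $\SL_4(\ZZ)/\pm1\subset\Or(\bigwedge^2\ZZ^4)$. There is a simply connected primitive symplectic variety $X$ with terminal quotient singularities such that $\oH^2(X,\QQ)\cong\bigwedge^2\QQ^4$ and $\Mon^2(X)=\Gamma$.
\end{thmno}
As a consequence, every finite abelian group is a quotient of $\Mon^2(X)/\Monpr(X)$ for some $X$ (Corollary~\ref{cor:abelian}).

We do not settle the question for all smooth manifolds. By the first theorem, a smooth counterexample with $b_2\geq5$ would be a new deformation type, none of whose members has a divisorial contraction; see \cite{FWZ} for recent restrictions on new types. Our counterexamples rely on the fundamental group of the regular locus, so they have no direct smooth analogue.

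Let us outline the proofs. Theorem~\ref{thm:smooth} is arithmetic. In Section~\ref{section:projective} we use the congruence subgroup property and strong approximation to show that an operator fixing a negative class is a product of operators fixing positive classes. A parity argument then produces enough fixed classes.

For Theorem~\ref{thm:main} we start from an Albanese fibre $K$ of a moduli space of sheaves on an abelian surface $A$, with Mukai vector divisible by a large integer $k$. The $k$-torsion of $A\times\hat A$ acts on $K$, and each class in $\oH^2(K,\ZZ)$ defines a commutator pairing on it. In Section~\ref{section:translations} we compute these pairings and construct a birational automorphism of $K$ that acts on the torsion points by a square root of $-1$. In Section~\ref{section:quotient} we recognise the pairings as Clifford multiplication on a spin representation, and we divide $K$ by a subgroup that encodes a general flag in this representation. Every monodromy operator of the quotient must respect the flag, which forces it to be a scalar modulo $N$.

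The commutator pairings are those of Mumford's theta groups (\cite{Mumford}). O'Grady computed them for the smooth Kummer and OG6 types (\cite{OGrady}), and the role of spin representations in the monodromy of Kummer manifolds is due to Markman (\cite{Markman:Kummer}). The varieties of Theorem~\ref{thm:all}, built in Section~\ref{section:tori}, are torus quotients in the spirit of Fujiki's examples (\cite{Fujiki}, \cite{Menet}). There we use Frucht's idea of recording a finite group in a coloured graph (\cite{Frucht}).

\subsection*{Notations}
A lattice $L$ is a free abelian group of finite rank with a non-degenerate symmetric bilinear form. We write $x^2$ for $(x,x)$ and $L_p$ for $L\otimes\ZZ_p$. For a subgroup $\Gamma\subset\Or(L)$, we denote by $\Gamma^{\pos}$ the normal subgroup generated by the elements of $\Gamma$ that fix some $h\in L$ with $h^2>0$. The hyperbolic plane is $U$. The $k$-torsion of an abelian group $T$ is $T[k]$, and $\fA_d$ is the alternating group. Monodromy groups act on integral cohomology modulo torsion.

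%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries}

\subsection{Irreducible holomorphic symplectic manifolds}
We follow \cite[Section~1]{Markman:Survey}. A \emph{parallel transport operator} $\oH^2(X,\ZZ)\to\oH^2(X',\ZZ)$ is the isometry induced by a path in the base of a smooth proper family, with endpoints whose fibres are identified with $X$ and $X'$. Those with $X'=X$ form the group $\Mon^2(X)$. A monodromy operator is \emph{polarised} if it comes from a loop in a family that carries a flat integral class which is ample on every fibre.

\begin{defn}\label{defn:pr}
$\Monpr(X)$ is the subgroup of $\Mon^2(X)$ generated by the operators $P^{-1}\circ g\circ P$, where $P\colon\oH^2(X,\ZZ)\to\oH^2(X',\ZZ)$ is a parallel transport operator and $g$ is a polarised monodromy operator of $X'$.
\end{defn}

\begin{rmk}
The definition concerns loops in polarised families. It is a different problem to join two projective manifolds by a chain of paths, each lying in a polarised family; for this see \cite{Soldatenkov}.
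\end{rmk}

\begin{lemma}\label{lemma:pr=pos}
If $X$ is an irreducible holomorphic symplectic manifold, then $\Monpr(X)=\Mon^2(X)^{\pos}$.
\end{lemma}
\begin{proof}
Ample classes have positive square, which gives one inclusion. Conversely, let $g\in\Mon^2(X)$ fix a primitive class $h$ with $h^2>0$. By the surjectivity of the period map and the projectivity criterion (\cite{Huybrechts}), there is a parallel transport operator $P$ to a manifold $X'$ whose Picard group is generated by an ample class $\pm P(h)$. By \cite[Corollary~7.4]{Markman:Survey}, every element of $\Mon^2(X')$ that fixes an ample class is polarised. This applies to $PgP^{-1}$.
\end{proof}

A \emph{prime exceptional divisor} is a reduced and irreducible divisor of negative square. The reflection in its class is a monodromy operator (\cite{Markman:Prime}, \cite[Section~6]{Markman:Survey}).

\subsection{Singular symplectic varieties}
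A \emph{primitive symplectic variety} is a normal compact K\"ahler variety $X$ with rational singularities, such that $\oH^1(X,\mathcal O_X)=0$ and $\oH^0(X_{\reg},\Omega^2)$ is spanned by a symplectic form $\sigma$ (\cite{BakkerLehn}). It is \emph{irreducible symplectic} if, on every finite quasi-\'etale cover, the algebra of reflexive forms is generated by the pullback of $\sigma$ (\cite{GKP}).

For such varieties, $\Mon^2(X)$ and $\Monpr(X)$ are defined as above, using locally trivial families. The inclusion $\Monpr(X)\subset\Mon^2(X)^{\pos}$ still holds. We need three facts.

\begin{thm}\label{thm:facts}
Let $X$ be a primitive symplectic variety.
\begin{enumerate}
\item $X$ is terminal if and only if its singular locus has codimension at least $4$ \emph{(\cite{Namikawa})}.
\item Every element of $\Mon^2(X)$ is induced by a homeomorphism of $X$ that restricts to a diffeomorphism of $X_{\reg}$. Indeed, locally trivial families are real analytically trivial, locally on the base \emph{(\cite[Proposition~5.1]{AmerikVerbitsky})}.
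\item If $X$ is projective, $\QQ$-factorial and terminal, then the pullback by a birational automorphism of $X$ belongs to $\Mon^2(X)$ \emph{(\cite[Theorem~6.16]{BakkerLehn}, see also \cite{LMP})}.
\end{enumerate}
\end{thm}

\subsection{Moduli spaces of sheaves on abelian surfaces}\label{subsection:moduli}
Let $A$ be an abelian surface and $k\geq3$ an integer. Put
$$ j=k+1,\qquad v=k\,(1,0,-j),\qquad \delta=(1,0,j).$$
For the Mukai pairing $(r,\xi,s)^2=\xi^2-2rs$ we have $v^2=2k^2j$ and
$$ \Lambda:=v^\perp=\oH^2(A,\ZZ)\oplus\ZZ\delta\cong U^3\oplus\langle-2j\rangle.$$
Fix a $v$-generic polarisation. Let $M$ be the moduli space of semistable sheaves with Mukai vector $v$, and $M^s$ its stable locus. The group $T=A\times\hat A$ acts on $M$ by
$$(x,\xi)\cdot E=t_x^*E\otimes\xi.$$
The determinants of a sheaf and of its Fourier--Mukai transform define the Albanese map $M\to A\times\hat A$ (\cite{Yoshioka}). The point $(x,\xi)$ acts on the target as the translation by $(\pm kjx,k\xi)$. Hence $T$ permutes the fibres transitively and $T[k]$ preserves each of them. Let $K$ be a fibre and $K^s=K\cap M^s$.

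\begin{thm}[\cite{KLS}, \cite{PR1}, \cite{PR2}]\label{thm:K}
\begin{enumerate}
\item $M$ is irreducible of dimension $v^2+2$. The fibre $K$ is a projective, locally factorial and terminal irreducible symplectic variety of dimension $v^2-2$. Its regular locus is $K^s$, which is simply connected.
\item There is a homomorphism $\lambda\colon\Lambda\to\oH^2(M,\ZZ)$ that induces isomorphisms $\Lambda\cong\oH^2(K,\ZZ)\cong\oH^2(K^s,\ZZ)$, the first of which is an isometry. For a family $\cE$ of stable sheaves parametrised by a compact manifold $B$, the pullback of $\lambda(\beta)$ to $B$ is, up to a universal sign, the degree $2$ part of $p_{B*}(\ch(\cE)\cdot p_A^*\beta^\vee)$.
\end{enumerate}
\end{thm}
We identify $\oH^2(K,\ZZ)$ with $\Lambda$. Since $T$ is connected and every class is restricted from $M$, the group $T[k]$ acts trivially on $\oH^2(K,\ZZ)$. In particular it preserves the symplectic form.

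%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Monodromy operators coming from projective families}\label{section:projective}
In this section $L$ is a lattice of signature $(3,b-3)$ with $b\geq5$, and $\Gamma\subset\Or(L)$ is a subgroup of finite index. Let $G=\Spin(L\otimes\QQ)$, and let $K_p\subset G(\QQ_p)$ be the stabiliser of $L_p$.

\begin{lemma}\label{lemma:congruence}
$\Gamma^{\pos}$ has finite index in $\Gamma$. There are a finite set $\Sigma$ of primes and open subgroups $K'_p\subset K_p$, with $K'_p=K_p$ for $p\notin\Sigma$, such that $\Gamma^{\pos}$ contains the image of $G(\QQ)\cap\prod_pK'_p$.
\end{lemma}
\begin{proof}
The stabiliser of a positive vector is an arithmetic subgroup of $\Or(2,b-3)$, so it is infinite. The group $G$ is absolutely almost simple and has real rank at least $2$. By Margulis' normal subgroup theorem (\cite[Chapter~IV]{Margulis}), the infinite normal subgroup $\Gamma^{\pos}$ has finite index.

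By Meyer's theorem $G$ is isotropic over $\QQ$. For an isotropic spin group over $\QQ$ in at least five variables and of real rank at least $2$, every arithmetic subgroup is a congruence subgroup (\cite{Kneser}, \cite{PrasadRaghunathan}, \cite{Raghunathan}). This is the second claim.
\end{proof}

\begin{prop}\label{prop:negative}
If $g\in\Gamma$ fixes a vector $w\in L$ with $w^2\neq0$, then $g\in\Gamma^{\pos}$.
\end{prop}
\begin{proof}
We may assume that $w$ is primitive, and that $\Sigma$ contains $2$ and the primes dividing the discriminant of $L$. We look for a positive vector $h$ and an element $\gamma\in G(\QQ)\cap\prod K'_p$ such that $\gamma(h)=g^{-1}(h)$. Then $g\gamma$ fixes $h$, and Lemma~\ref{lemma:congruence} gives $g\in\Gamma^{\pos}$.

Let $p\in\Sigma$. Since $w^2\neq0$, the map $(t,\gamma)\mapsto t\gamma(w)$ from $\QQ_p^*\times G(\QQ_p)$ to $L\otimes\QQ_p$ is a submersion. So
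$$\Omega_p=\{t\gamma(w)\mid t\in1+2p\ZZ_p,\ \gamma\in K'_p\}$$
is a neighbourhood of $w$. Squaring is injective on $1+2p\ZZ_p$, hence two vectors of $\Omega_p$ with the same square lie in the same $K_p'$-orbit. As $g(w)=w$, the set $\Omega_p\cap g(\Omega_p)$ is also a neighbourhood of $w$.

Write $L=\ZZ w\oplus L'$ as abelian groups. The subgroup $L'$ has corank one, so it contains a vector $x$ with $x^2>0$. Put $h=w+mx$, with $m$ large and sufficiently divisible. Then $h$ is primitive, $h^2>0$, and both $h$ and $g^{-1}(h)$ lie in $\Omega_p$ for all $p\in\Sigma$. For these primes we get $\gamma_p\in K'_p$ with $\gamma_p(h)=g^{-1}(h)$.

If $p\notin\Sigma$, then $p$ is odd and $L_p$ is unimodular. By Witt's theorem over $\ZZ_p$, some isometry of $L_p$ sends $h$ to $g^{-1}(h)$, and its spinor norm is a unit. The vector $h$ lies in a unimodular sublattice of rank at most $2$, whose orthogonal complement has rank at least $3$ and represents every unit. Composing with reflections in this complement, we make the determinant and the spinor norm trivial. So $\gamma_p\in K_p$ exists for these primes as well.

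In the same way there is $\gamma_0\in G(\QQ)$ with $\gamma_0(h)=g^{-1}(h)$, because the spinor norm of the indefinite space $h^\perp\otimes\QQ$ takes every value in $\QQ^*/\QQ^{*2}$. The stabiliser $G_h=\Spin(h^\perp\otimes\QQ)$ is simply connected, and $G_h(\RR)=\Spin(2,b-3)$ has no compact factor. Hence $G_h$ satisfies strong approximation (\cite[Theorem~7.12]{PlatonovRapinchuk}). The open sets $\gamma_0^{-1}K'_p\cap G_h(\QQ_p)$ are non-empty, as they contain $\gamma_0^{-1}\gamma_p$, and they are equal to $K_p\cap G_h(\QQ_p)$ for almost all $p$. So some $\gamma_1\in G_h(\QQ)$ lies in all of them, and $\gamma=\gamma_0\gamma_1$ is the required element.
\end{proof}

\begin{cor}\label{cor:parity}
Every $g\in\Gamma$ with $\det g=(-1)^{b-1}$ belongs to $\Gamma^{\pos}$.
\end{cor}
\begin{proof}
Every element of the component of $\Or(L\otimes\CC)$ with determinant $(-1)^{b-1}$ has the eigenvalue $1$. The elements for which this is a simple root of the characteristic polynomial form a Zariski open subset. It is non-empty, since it contains the negative of any reflection. The group $\Gamma^{\pos}\cap\SO(L)$ is arithmetic, hence Zariski dense in $\SO(L\otimes\CC)$. So there is $\gamma\in\Gamma^{\pos}$ such that $1$ is a simple eigenvalue of $g\gamma$. The generalised $1$-eigenspace of an isometry is non-degenerate. Thus $g\gamma$ fixes a rational non-isotropic vector, and Proposition~\ref{prop:negative} applies.
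\end{proof}

\begin{thm}\label{thm:smooth}
Let $X$ be an irreducible holomorphic symplectic manifold with $b_2(X)\geq5$.
\begin{enumerate}
\item $\Monpr(X)$ is a normal subgroup of finite index in $\Mon^2(X)$.
\item If $b_2(X)$ is odd, the index is at most $2$. If $b_2(X)$ is even, the index is $1$ unless every monodromy operator has determinant $1$.
\item If $\Mon^2(X)$ contains a reflection, then $\Monpr(X)=\Mon^2(X)$. This holds in particular when some deformation of $X$ contains a prime exceptional divisor.
\end{enumerate}
\end{thm}
\begin{proof}
By \cite{Verbitsky}, $\Gamma=\Mon^2(X)$ has finite index in $\Or(\oH^2(X,\ZZ))$, and $\Monpr(X)=\Gamma^{\pos}$ by Lemma~\ref{lemma:pr=pos}. Item (1) is Lemma~\ref{lemma:congruence}. Item (2) follows from Corollary~\ref{cor:parity}, because the elements of determinant $-1$ generate $\Gamma$ if there are any. A reflection has determinant $-1$ and fixes a hyperplane, which contains positive vectors. So it lies in $\Gamma^{\pos}$, and item (3) follows from Corollary~\ref{cor:parity} for both parities.
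\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Translations on singular moduli spaces}\label{section:translations}
We use the notation of Section~\ref{subsection:moduli}.

\subsection{Fixed loci}
\begin{lemma}\label{lemma:fixed}
The fixed locus in $K^s$ of a non-zero element of $T[k]$ has codimension at least $4$.
\end{lemma}
\begin{proof}
We may assume that the element $(x,\xi)$ has prime order $p$. Its fixed locus in $M^s$ is $T$-invariant, so it has the same codimension as the fixed locus in $K^s$. It is then enough to show that the former has dimension at most $v^2/p+2$. Let $E$ be a stable sheaf with $t_x^*E\otimes\xi\cong E$.

Suppose $x\neq0$. The complex $R\mathcal{H}om(E,E)$ is equivariant for the free action of $\langle x\rangle$ on $A$. The invariant part of its cohomology therefore has Euler characteristic $\chi(E,E)/p=-v^2/p$. The spaces $\Hom(E,E)$ and $\Ext^2(E,E)$ are invariant lines. So the invariant part of $\Ext^1(E,E)$, which is the tangent space of the fixed locus, has dimension $v^2/p+2$.

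Suppose $x=0$. Then $E=\pi_*F$, where $\pi\colon A'\to A$ is the \'etale cover of degree $p$ defined by $\xi$, and $F$ is a stable sheaf. As $\pi^*E$ is a sum of $p$ translates of $F$, we have $v(F)=\pi^*v/p$. Such sheaves $F$ depend on $v(F)^2+2=v^2/p+2$ parameters.
\end{proof}

\subsection{The commutator pairing}
We need theta groups for classes that are not of type $(1,1)$, so we define them by means of connections.

Let a finite abelian group $H$ act smoothly on a simply connected manifold $Y$, and trivially on $\oH^2(Y,\ZZ)$. Given $\beta\in\oH^2(Y,\ZZ)$, choose a Hermitian line bundle of class $\beta$ and a unitary connection with $H$-invariant curvature. Flat bundles on $Y$ are trivial. Hence each element of $H$ lifts to an automorphism of the bundle preserving the metric and the connection, uniquely up to a scalar. The commutator of the lifts of $s$ and $t$ is a scalar $\exp(2\pi i\,e_\beta(s,t))$, and this defines an alternating pairing
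$$ e_\beta\colon H\times H\longrightarrow\QQ/\ZZ.$$
Two connections with invariant curvature differ by the sum of an invariant form and an exact form, so $e_\beta$ only depends on $\beta$.

Let $(Y',H')$ be a second such pair and $\alpha\colon H'\to H$ a homomorphism. If a smooth map $\phi\colon Y'\to Y$ satisfies $\phi(t\cdot y)=\alpha(t)\cdot\phi(y)$, then pulling back the bundle gives
\begin{equation}\label{eqn:natural}
e_{\phi^*\beta}(s,t)=e_\beta(\alpha(s),\alpha(t)).
\end{equation}

We now compute this pairing for the action of $T[k]$ on $K^s$. Write
$$S=\oH_1(T,\ZZ)=S^+\oplus S^-,\qquad S^+=\oH_1(A,\ZZ),\quad S^-=\oH_1(\hat A,\ZZ)=(S^+)^*,$$
and identify $T[k]$ with $S/kS$. A class $\omega\in\oH^2(A,\ZZ)$ is an alternating form on $S^+$, and its Poincar\'e dual $\hat\omega$ is an alternating form on $S^-$. The class $\wp$ of the Poincar\'e bundle is the alternating form on $S$ given by the evaluation pairing.

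\begin{prop}\label{prop:pairing}
For $\beta=\omega+t\delta\in\Lambda$ we have $e_\beta=\frac1k\,b_\beta$ modulo $\ZZ$, where $b_\beta$ is the alternating form
$$ b_\beta=\pm\, j\,\omega\pm\hat\omega\pm jt\,\wp$$
on $S$. The three signs do not depend on $\beta$.
\end{prop}
The values of the signs will play no role.
\begin{proof}
Let $\mu\colon T\times K^s\to M^s$ be the action. As $K^s$ is simply connected, $\mu^*\lambda(\beta)$ is the sum of a class $\ell_\beta\in\oH^2(T,\ZZ)$ and of $\beta\in\oH^2(K^s,\ZZ)$.

We compute $\ell_\beta$ with Theorem~\ref{thm:K}. The family $t_x^*E\otimes\xi$ on $T\times A$ has Chern character
$$ k\,(1-j\,a^*[\mathrm{pt}])\cdot\exp(\wp'),$$
where $a(x,\xi,y)=x+y$ and $\wp'$ is the Poincar\'e class in the variables $(y,\xi)$. We multiply by $\beta^\vee$, integrate over $y$ and keep the part of degree $2$. For $\beta=\omega$, the term $a^*[\mathrm{pt}]$ gives $\pm kj\omega$, and the term $\wp'^2/2$ gives $k$ times the Fourier transform of $\omega$, that is $\pm k\hat\omega$. For $\beta=\delta$, only the term $a^*[\mathrm{pt}]\cdot\wp'$ contributes, and it gives $\pm kj\wp$. So $\ell_\beta=kb_\beta$, with $b_\beta$ of the stated shape.

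The map $\mu$ is invariant under the action $s\cdot(z,y)=(z-s,s\cdot y)$ of $T[k]$. Let $\cL$ be the pullback of a Hermitian line bundle with connection of class $\lambda(\beta)$. It carries an action of $T[k]$ that preserves the connection. Adding an invariant $1$-form to the connection, we arrange that the curvature is the sum of a translation invariant form on $T$ and a $T[k]$-invariant form on $K^s$. Since $K^s$ is simply connected, $\cL$ is then an exterior product $\cL_1\boxtimes\cL_2$ of bundles with connection. Each $s\in T[k]$ acts as the product of a lift of the translation by $-s$ to $\cL_1$ and a lift of $s$ to $\cL_2$.

These products commute, so the commutators on the two factors are inverse to each other. On the torus $T=(S\otimes\RR)/S$, the commutator of the lifts of the translations by $s/k$ and $s'/k$, for $s,s'\in S$, is the holonomy around the parallelogram that they span. This equals $\exp(\pm2\pi i\,\ell_\beta(s,s')/k^2)$, and the claim follows.
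\end{proof}

\subsection{A birational automorphism}
The following lemma is the reason for taking $j>k$.
\begin{lemma}\label{lemma:stable}
A very general sheaf in $M$ is locally free, and slope stable with respect to every polarisation.
\end{lemma}
\begin{proof}
Let $E\in M^s$ be very general. It is slope semistable for the chosen polarisation. If it is not slope stable for some polarisation, then it is strictly slope semistable for a polarisation $h$ on the segment joining the two (\cite[Section~4.C]{HuybrechtsLehn}). We get an exact sequence
$$0\to F\to E\to F'\to0$$
of non-zero torsion free sheaves that are $h$-semistable of slope $0$. Write $v(F)=(r,\xi,-a)$ and $v(F')=(r',-\xi,-a')$, so that $r+r'=k$ and $a+a'=kj$. The Hodge index theorem gives $\xi^2\leq0$, and Bogomolov's inequality then gives $a,a'\geq0$. Therefore
\begin{equation}\label{eqn:ext}
\dim\Ext^1(F',F)\geq(v(F'),v(F))=-\xi^2+ra'+r'a\geq kj>k^2.
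\end{equation}

There are countably many choices of $h$ and $v(F)$. So for one of them the variety of such sequences dominates $M^s$. By generic smoothness we can choose the sequence so that $F$ extends along every first order deformation of $E$. This says that the map $\Ext^1(E,E)\to\Ext^1(F,F')$ is zero. By Serre duality, so is the composition
$$\Ext^1(F',F)\longrightarrow\Ext^1(F',E)\longrightarrow\Ext^1(E,E).$$
The kernels of these two maps are quotients of $\Hom(F',F')$ and $\Hom(F,E)$. The dimension of the space of maps between slope semistable sheaves of equal slope is at most the product of the ranks. Hence $\dim\Ext^1(F',F)\leq r'^2+rk<k^2$, which contradicts (\ref{eqn:ext}).

So $E$ is slope stable for all polarisations. In particular $E^{\vee\vee}$ is simple, and the traceless part of $\oH^2(\mathcal{E}nd(E))$ vanishes. As $E$ has rank at least $2$, it deforms to a locally free sheaf (\cite{Artamkin}).
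\end{proof}

\begin{prop}\label{prop:psi}
Suppose that $A=C\times C$ for an elliptic curve $C$, and that $\iota^2\equiv-1\pmod k$ for some integer $\iota$. There is a birational automorphism $\psi$ of $K$ such that
$$\psi(s\cdot y)=(-\iota s)\cdot\psi(y)\qquad\mbox{for all }s\in T[k].$$
Moreover, $\psi^*\equiv-\id$ on $\Lambda/k\Lambda$.
\end{prop}
\begin{proof}
The scalar matrix $\iota\in\GL_2(\ZZ/k)$ has determinant $-1$, so it lifts to $\gamma\in\GL_2(\ZZ)$. We regard $\gamma$ as an automorphism of $A$. By Lemma~\ref{lemma:stable}, the rule $E\mapsto(\gamma^*E)^\vee$ defines a birational automorphism of $M$. It permutes the Albanese fibres, and it conjugates $(x,\xi)\in T$ to $(\gamma^{-1}x,-\gamma^*\xi)$. On $T[k]$ this is multiplication by $-\iota$, because $\iota^{-1}\equiv-\iota$. Composing with a suitable element of $T$, we obtain the map $\psi$ on $K$.

Since $K$ is terminal with trivial canonical class, $\psi$ is an isomorphism between two $T[k]$-invariant open subsets of $K^s$ whose complements have codimension at least $2$. These subsets are simply connected and have second cohomology $\Lambda$. Formula (\ref{eqn:natural}) gives $e_{\psi^*\beta}=\iota^2e_\beta=-e_\beta$. As $j$ is prime to $k$, Proposition~\ref{prop:pairing} shows that $e_\beta$ determines $\beta$ modulo $k$.
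\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The locally trivial monodromy group of a quotient}\label{section:quotient}
In this section $p\equiv1\pmod4$ is a prime, $N>1$ is a power of $p$, and
$$k=N^{15},\qquad A=C\times C,\qquad R=\ZZ/N.$$
Then $-1$ is a square modulo $k$, and $j=1$ in $R$. We write $S_R$ and $\Lambda_R$ for the reductions of $S$ and $\Lambda$.

\subsection{Flags in the spin representation}
Let $Q$ be the symmetric form on $S=S^+\oplus S^-$ given by the evaluation pairing, and define $c_\beta\in\End(S_R)$ by $b_\beta(s,s')=Q(c_\beta s,s')$. The operator $c_\delta$ acts by opposite signs on the two summands. The operator $c_\omega$ exchanges them, and $c_\omega^2=\pm\Pf(\omega)$, because $\hat\omega$ is the Pfaffian adjugate of $\omega$. Hence
\begin{equation}\label{eqn:Clifford}
c_\beta^2=q'(\beta)\id,\qquad q'(\omega+t\delta)=t^2\pm\Pf(\omega),
\end{equation}
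and $q'$ is a unimodular quadratic form on $\Lambda_R$.

The operators $J_\omega=c_\delta^{-1}c_\omega$ have trace zero, anticommute with $c_\delta$, and satisfy $J_\omega^2=\mp\Pf(\omega)$. They define an action on $S_R$ of the Clifford algebra of a split form of rank $6$. This algebra is the algebra of $8\times8$ matrices over $R$, so the $J_\omega$ generate $\End(S_R)$.

We say that $\varphi\in\GL(S_R)$ is \emph{admissible} if there is $g\in\GL(\Lambda_R)$ such that
$$b_\beta(\varphi s,\varphi s')=b_{g\beta}(s,s')\qquad\mbox{for all }\beta,s,s'.$$

\begin{lemma}\label{lemma:similitude}
An admissible automorphism preserves $Q$ up to a scalar.
\end{lemma}
\begin{proof}
Let $\varphi^\dagger$ be the adjoint for $Q$ and put $u=\varphi\varphi^\dagger$. The condition reads $c_{g\beta}=\varphi^\dagger c_\beta\varphi$. So $uc_\beta$ is conjugate to $c_{g\beta}$, and its square is a scalar for every $\beta$. Put $\eta=uc_\delta$. Taking $\beta=\delta$, $\omega$ and $\delta+\omega$, we see that $\eta^2$ is an invertible scalar and that $\eta^2J_\omega+\eta J_\omega\eta$ is a scalar. The latter has trace zero, so it vanishes, as $p$ is odd. Thus $\eta$ anticommutes with every $J_\omega$. Then $u=\eta c_\delta^{-1}$ commutes with every $J_\omega$, and so it is a scalar.
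\end{proof}

\begin{lemma}\label{lemma:flag}
If $p$ is larger than an absolute constant, there is a basis $f_0,\dots,f_7$ of $S/kS$ with the following property: every admissible automorphism of $S_R$ that preserves the submodules $\langle f_0,\dots,f_i\rangle$ is a scalar.
\end{lemma}
\begin{proof}
We first work over $\FF_p$. Call a complete flag non-degenerate if $Q$ is non-degenerate on each of its members. There are $p^{28}+O(p^{27})$ such flags. Each of them corresponds to an ordered decomposition into eight orthogonal lines. We call the flag \emph{bad} if some automorphism $\varphi\neq\pm\id$ that acts on these lines by signs is admissible.

Such a $\varphi$ is an isometric involution, so $c_{g\beta}=\varphi c_\beta\varphi^{-1}$. By (\ref{eqn:Clifford}), $g$ is an isometric involution of $q'$. The $c_\beta$ generate the endomorphism algebra, so $g$ determines $\varphi$ up to sign and $g\neq\id$. The $(-1)$-eigenspace of $g$ is non-zero and non-degenerate, so it contains a vector $\beta$ with $q'(\beta)\neq0$. The invertible operator $c_\beta$ exchanges the two eigenspaces of $\varphi$, which therefore both have dimension $4$.

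An isometric involution of $\FF_p^7$ is determined by one subspace, so there are $O(p^{12})$ possibilities for $\varphi$. For each of them, there are $O(p^6\cdot p^6)$ ways to decompose its two eigenspaces into orthogonal lines. So there are $O(p^{24})$ bad flags. For large $p$ we can pick a non-degenerate flag that is not bad, and lift a basis adapted to it to $S/kS$.

Now let $\varphi\in\GL(S_R)$ be admissible and preserve the lifted flag. By Lemma~\ref{lemma:similitude} it is diagonal in the orthogonal basis obtained by the Gram--Schmidt process, and its diagonal entries have the same square. Since $R$ is local and $2$ is a unit, they agree up to sign. The signs are all equal, because the flag is not bad modulo $p$.
\end{proof}

\subsection{The quotient}
Fix a basis as in Lemma~\ref{lemma:flag}, and put
$$ H=\bigoplus_{i=0}^7\,(\ZZ/k)\,N^if_i\subset T[k],\qquad X=K/H.$$
As $H$ acts trivially on $\oH^2(K,\ZZ)$, the pullback identifies $\oH^2(X,\QQ)$ with $\Lambda\otimes\QQ$.

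\begin{thm}\label{thm:main}
$X$ is a projective, $\QQ$-factorial and terminal irreducible symplectic variety with $b_2(X)=7$. The group $\Mon^2(X)$ preserves $\Lambda$, and its image in $\GL(\Lambda/N\Lambda)$ is $\{\pm\id\}$. The image of $\Monpr(X)$ is trivial. In particular $\Monpr(X)\neq\Mon^2(X)$.
\end{thm}
\begin{proof}
The variety $X$ is a finite symplectic quotient of $K$. So it is a projective and $\QQ$-factorial primitive symplectic variety. It is terminal by Lemma~\ref{lemma:fixed} and item (1) of Theorem~\ref{thm:facts}.

Let $Y\subset K^s$ be the locus where $H$ acts freely. By Lemma~\ref{lemma:fixed} and Theorem~\ref{thm:K}, $Y$ is simply connected and $\oH^2(Y,\ZZ)=\Lambda$. By purity of the branch locus, $X_{\reg}=Y/H$. It follows that every connected quasi-\'etale cover of $X$ is a quotient of $K$ by a subgroup of $H$. Hence $X$ is irreducible symplectic.

Let $g\in\Mon^2(X)$. By item (2) of Theorem~\ref{thm:facts} it is induced by a diffeomorphism of $X_{\reg}$. Lift this to a diffeomorphism $\phi$ of the universal cover $Y$. Then $g=\phi^*$ preserves $\Lambda$, and conjugation by $\phi$ is an automorphism $\alpha$ of $H$. By (\ref{eqn:natural}) and Proposition~\ref{prop:pairing},
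\begin{equation}\label{eqn:alpha}
b_{g\beta}(s,s')\equiv b_\beta(\alpha s,\alpha s')\pmod k\qquad\mbox{for all }s,s'\in H.
\end{equation}
Write $\alpha(N^if_i)=\sum_l\alpha_{li}N^lf_l$ with $\alpha_{li}\in\ZZ$. The element $N^if_i$ has order $N^{15-i}$, so $N^{i-l}$ divides $\alpha_{li}$ when $l<i$. We can therefore define an endomorphism $\varphi$ of $S/kS$ by
$$\varphi(f_i)=\sum_l\alpha_{li}N^{l-i}f_l.$$
It satisfies $\alpha(N^if_i)=N^i\varphi(f_i)$, and modulo $N$ it preserves the submodules $\langle f_0,\dots,f_i\rangle$. Apply (\ref{eqn:alpha}) to $N^if_i$ and $N^{i'}f_{i'}$, and divide by $N^{i+i'}$. Since $i+i'\leq14$, we obtain
$$ b_{g\beta}(f_i,f_{i'})\equiv b_\beta(\varphi f_i,\varphi f_{i'})\pmod N.$$
For $\beta=g^{-1}\delta$ the form on the left is unimodular, so $\varphi$ is invertible modulo $N$. Thus $\varphi$ is admissible, and it is a scalar modulo $N$ by Lemma~\ref{lemma:flag}. The map $\beta\mapsto b_\beta$ is injective on $\Lambda_R$, so $g$ is also a scalar modulo $N$. Finally, $g$ is an isometry and $\Lambda$ is unimodular at the odd prime $p$. Hence $g\equiv\pm\id\pmod N$.

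The birational automorphism $\psi$ of Proposition~\ref{prop:psi} normalises every subgroup of $T[k]$, so it descends to $X$. By item (3) of Theorem~\ref{thm:facts}, $\psi^*$ belongs to $\Mon^2(X)$, and it is congruent to $-\id$.

Each generator of $\Monpr(X)$ fixes a primitive vector of $\Lambda$. So it cannot be congruent to $-\id$, and it is congruent to $\id$.
\end{proof}

\begin{rmk}
Since $\Lambda$ has odd rank, the sign in Theorem~\ref{thm:main} is the determinant. The group $\Mon^2(X)$ has finite index in $\Or(\Lambda)$ by \cite[Theorem~1.1]{BakkerLehn}. So, by Corollary~\ref{cor:parity}, $\Mon^2(X)^{\pos}$ has index exactly $2$, which is the largest value possible in odd rank. Notice also that $\Mon^2(X)$ contains no reflection.
\end{rmk}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The locally trivial monodromy groups of torus quotients}\label{section:tori}
Let $A$ be any abelian surface. The group $\SL(\oH_1(A,\ZZ))=\SL_4(\ZZ)$ acts on $\oH^2(A,\ZZ)\cong U^3$ with kernel $\pm1$. Fix a finite index subgroup $\Gamma\subset\SL_4(\ZZ)/\pm1$, with preimage $\widetilde\Gamma$ in $\SL_4(\ZZ)$. By \cite{BMS}, $\widetilde\Gamma$ is the preimage of a subgroup $\Delta\subset\SL(A[N])$ for some $N\geq3$. The notation of Section~\ref{section:quotient} is no longer in force.

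\subsection{A finite group that remembers $\Delta$}
\begin{lemma}\label{lemma:P}
There are a finite solvable group $P$, a subgroup $B\subset P$ and a surjective homomorphism $\tau\colon B\to A[N]$ such that:
\begin{enumerate}
\item $P$ acts faithfully on $P/B$;
\item an automorphism $\gamma$ of $A[N]$ belongs to $\Delta$ if and only if $\gamma\circ\tau=\tau\circ\alpha|_B$ for some automorphism $\alpha$ of $P$ that preserves $B$.
\end{enumerate}
\end{lemma}
\begin{proof}
The diagonal action of $\Delta$ on the set $\Omega=\Delta\times A[N]$ is free. Therefore a permutation of $\Omega$ that preserves each orbit of ordered pairs of distinct points is an element of $\Delta$.

Put $B=(\ZZ/N)^\Omega$, and let $\tau$ send the basis vector indexed by $(\gamma,x)$ to $x$. It is surjective and $\Delta$-equivariant. Let $\chi_s\colon B\to\ZZ/N$, for $s\in\Omega$, be the coordinates. Consider the set of characters $\{\chi_s\mid s\in\Omega\}$ and, for each orbit $O$ of pairs of distinct points, the set $\{\chi_s+2\chi_{s'}\mid(s,s')\in O\}$. Call these sets $\Xi_1,\dots,\Xi_m$. An automorphism of $B$ that preserves each $\Xi_i$ permutes the coordinates and preserves each orbit $O$. So these automorphisms are exactly the elements of $\Delta$.

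Choose distinct primes $q_i\equiv1\pmod N$ and embeddings $\ZZ/N\subset\FF_{q_i}^*$. Let $V_i$ be the representation of $B$ over $\FF_{q_i}$ that is the sum of the characters in $\Xi_i$, and put $P=(\bigoplus V_i)\rtimes B$. A normal subgroup of $P$ contained in $B$ commutes with $\bigoplus V_i$, so it is trivial. This proves (1).

An automorphism of $P$ preserves the normal Sylow subgroups $V_i$. If it preserves $B$, then it preserves each $\Xi_i$, and so it acts on $B$ as an element of $\Delta$. Conversely, $\Delta$ acts on $P$, extending its action on $B$. Since $\tau$ is surjective and equivariant, (2) follows.
\end{proof}

\subsection{The construction}
Put $d=2N$, let $L_0\subset\ZZ^d$ be the root lattice of type $A_{d-1}$, and let
$$ Y=A\otimes L_0=\Big\{(y_1,\dots,y_d)\in A^d\ \Big|\ \sum y_i=0\Big\}.$$
The group $\fA_d$ acts on $Y$, and fixes the diagonal subgroup $A[N]\subset Y$ pointwise. Define
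$$ Z=\{F\colon P\to Y\mid F(xb)=F(x)-\tau(b)\ \mbox{ for all }x\in P,\ b\in B\}.$$
A choice of coset representatives identifies $Z$ with $Y^{P/B}$. The group $W=\fA_d^{P/B}$ acts on $Z$ factor by factor, and $P$ acts by $(xF)(x')=F(x^{-1}x')$. We obtain an affine action of $G=W\rtimes P$, and we put
$$X=Z/G.$$

The linear part of this action is $\oH_1(A,\ZZ)\otimes L$, where $L=L_0^{P/B}$ and $G$ acts on $L$ only. We call the summands of $L$ the \emph{blocks}. The action on $L$ is faithful by item (1) of Lemma~\ref{lemma:P}. It is absolutely irreducible, because the blocks are pairwise non-isomorphic absolutely irreducible representations of $W$, permuted transitively by $P$. So the only invariant bilinear forms on $L$ are the multiples of the standard one. This gives
$$\oH^1(X,\QQ)=0,\qquad\oH^2(X,\QQ)=\oH^2(Z,\QQ)^G\cong\oH^2(A,\QQ).$$
Hence $X$ is a primitive symplectic variety. Its top intersection form is invariant under $\SL_4(\QQ)$, so its Beauville--Bogomolov--Fujiki form is a multiple of the intersection form of $A$.

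\begin{lemma}\label{lemma:sc}
$X$ is terminal and simply connected.
\end{lemma}
\begin{proof}
For $1\neq g\in G$, the operator $g-1$ has rank at least $2$ on $L$. So the fixed locus of $g$ in $Z$ has codimension at least $4$, and $X$ is terminal.

Let $\Pi$ be the group of all lifts of elements of $G$ to the universal cover of $Z$. By \cite{Armstrong}, $\pi_1(X)=\Pi/\Pi_0$, where $\Pi_0$ is the normal subgroup generated by the elements with a fixed point. The group $W$ has a fixed point in $Z$. Taking commutators, we see that $\Pi_0$ contains $(w-1)\oH_1(Z,\ZZ)$ for all $w\in W$. The coinvariants of $\fA_d$ on $L_0$ vanish, since all roots are conjugate and some root is a sum of two roots. So $\Pi_0$ contains the preimage of $W$.

It remains to show that every $x\in P$, multiplied by a suitable element of $W$, has a fixed point in $Z$. On each cycle of $x$ in $P/B$, the return map on a factor $Y$ is the translation by some $t\in A[N]$. We can compose it with a product of two disjoint $N$-cycles, which is an even permutation. For a suitable orientation of the cycles, the composition fixes
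$$(y,y+t,\dots,y+(N-1)t,\ y',y'+t,\dots,y'+(N-1)t).$$
Since $A$ is divisible, $y$ and $y'$ can be chosen so that this point lies in $Y$.
\end{proof}

\begin{thm}\label{thm:all}
$X$ is a simply connected primitive symplectic variety with terminal quotient singularities, and $\Mon^2(X)=\Gamma$ as subgroups of $\Or(\oH^2(A,\QQ))$.
\end{thm}
\begin{proof}
Only the last statement remains to be proved.

The action of $G$ on the real torus $Z$ does not depend on the complex structure of $A$. The complex structures $I$ on $\oH_1(A,\RR)$ that induce the given orientation form a connected complex manifold, which carries a locally trivial family of varieties $X_I$. Let $\gamma\in\widetilde\Gamma$, and let $\alpha$ be the automorphism of $P$ given by Lemma~\ref{lemma:P}. The map $F\mapsto\gamma\circ F\circ\alpha^{-1}$ preserves $Z$ and normalises $G$. It induces an isomorphism from $X_I$ to $X_{\gamma I\gamma^{-1}}$, whose action on $\oH^2$ is that of $\gamma$. Joining $I$ to $\gamma I\gamma^{-1}$ by a path, we get $\Gamma\subset\Mon^2(X)$.

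Conversely, let $g\in\Mon^2(X)$. We have $\pi_1(X_{\reg})=\Pi$ and $\oH^2(\Pi,\QQ)=\oH^2(X_{\reg},\QQ)=\oH^2(X,\QQ)$. By item (2) of Theorem~\ref{thm:facts}, $g$ is induced by an automorphism of the crystallographic group $\Pi$. By Bieberbach's theorem, it is then induced by a real affine automorphism $\theta$ of $Z$ that normalises $G$.

The linear part of $\theta$ normalises the commutant $\End(\oH_1(A,\ZZ))\otimes1$ of $G$. Automorphisms of a matrix ring over $\ZZ$ are inner. So the linear part has the form $\gamma\otimes\nu$, where $\gamma\in\GL_4(\ZZ)$, and $\nu\in\GL(L)$ normalises $G$. By the uniqueness of the invariant form, $\nu$ is an isometry. Hence $g$ is the operator induced by $\gamma$ on $\oH^2(A,\QQ)$. As $g$ is an isometry, $\det\gamma=1$.

The group $W$ is perfect and $P$ is solvable, so $\theta$ normalises $W$. It follows that $\nu$ permutes the blocks. Composing $\theta$ with an element of $P$, we may assume that $\nu$ preserves the block indexed by the coset $B$. Then $\theta$ induces an automorphism $\alpha$ of $P=G/W$ that preserves $B$. On that block $\nu$ is an isometry of $L_0$, hence a permutation of the coordinates up to sign. Replacing $(\gamma,\nu)$ by $(-\gamma,-\nu)$ if necessary, we may assume that it is a permutation.

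Now $\theta$ descends along the projection $Z\to Y$, $F\mapsto F(1)$, to an affine automorphism of $Y$. The subgroup $W\rtimes B$ acts on $Y$ through $\fA_d\times A[N]$: the group $W$ maps onto the first factor, and $b\in B$ acts as the translation by $\tau(b)$. Conjugation by $\theta$ preserves the first factor and acts as $\gamma$ on the second. Therefore $\tau\circ\alpha|_B=\gamma\circ\tau$. By Lemma~\ref{lemma:P}, $\gamma$ belongs to $\widetilde\Gamma$, so $g\in\Gamma$.
\end{proof}

\begin{cor}\label{cor:abelian}
Every finite abelian group is a quotient of $\Mon^2(X)/\Monpr(X)$ for some simply connected primitive symplectic variety $X$ with terminal quotient singularities and $b_2(X)=6$.
\end{cor}
\begin{proof}
Write the group as $\prod\ZZ/m_i$. Choose distinct primes $p_i\equiv1\pmod{2m_i}$ and elements $\zeta_i\in\FF_{p_i}^*$ of order $2m_i$. The matrix $D_i=\operatorname{diag}(\zeta_i,\zeta_i,\zeta_i,\zeta_i^{-3})$ has determinant $1$ and satisfies $D_i^{m_i}=-1$. It acts on $\bigwedge^2\FF_{p_i}^4$ with eigenvalues $\zeta_i^{\pm2}$. So it generates there a cyclic group of order $m_i$ that acts freely on the non-zero vectors.

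Let $\widetilde\Gamma\subset\SL_4(\ZZ)$ be the preimage of $\prod\langle D_i\rangle$, and let $X$ be the variety of Theorem~\ref{thm:all}. Reduction modulo the primes $p_i$ maps $\Mon^2(X)=\Gamma$ onto $\prod\ZZ/m_i$. An element that fixes a primitive vector of $\oH^2(A,\ZZ)$ lies in the kernel. Hence so does $\Monpr(X)$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\begin{thebibliography}{OPR24}

\bibitem[AV21]{AmerikVerbitsky} E.~Amerik and M.~Verbitsky, \emph{Contraction centers in families of hyperk\"ahler manifolds}, Selecta Math. \textbf{27} (2021).

\bibitem[Arm68]{Armstrong} M.~A.~Armstrong, \emph{The fundamental group of the orbit space of a discontinuous group}, Proc. Cambridge Philos. Soc. \textbf{64} (1968).

\bibitem[Art91]{Artamkin} I.~V.~Artamkin, \emph{Deforming torsion-free sheaves on an algebraic surface}, Math. USSR-Izv. \textbf{36} (1991).

\bibitem[BL22]{BakkerLehn} B.~Bakker and C.~Lehn, \emph{The global moduli theory of symplectic varieties}, J. Reine Angew. Math. \textbf{790} (2022).

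\bibitem[BMS67]{BMS} H.~Bass, J.~Milnor and J.-P.~Serre, \emph{Solution of the congruence subgroup problem for $\SL_n$ $(n\geq3)$ and $\operatorname{Sp}_{2n}$ $(n\geq2)$}, Publ. Math. IH\'ES \textbf{33} (1967).

\bibitem[Bue25]{Buelli} L.~Buelli, \emph{Locally trivial monodromy of moduli spaces of sheaves on Abelian surfaces}, preprint (2025).

\bibitem[Fru39]{Frucht} R.~Frucht, \emph{Herstellung von Graphen mit vorgegebener abstrakter Gruppe}, Compositio Math. \textbf{6} (1939).

\bibitem[FWZ26]{FWZ} J.~Fu, S.~Wang and Z.~Zheng, \emph{The second Betti number of hyperk\"ahler manifolds in high dimensions}, arXiv:2612.20935.

\bibitem[Fuj83]{Fujiki} A.~Fujiki, \emph{On primitively symplectic compact K\"ahler $V$-manifolds of dimension four}, in: Classification of algebraic and analytic manifolds, Progr. Math. \textbf{39}, Birkh\"auser, 1983.

\bibitem[GKP16]{GKP} D.~Greb, S.~Kebekus and T.~Peternell, \emph{Singular spaces with trivial canonical class}, Adv. Stud. Pure Math. \textbf{70} (2016).

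\bibitem[Huy99]{Huybrechts} D.~Huybrechts, \emph{Compact hyperk\"ahler manifolds: basic results}, Invent. Math. \textbf{135} (1999); erratum, \textbf{152} (2003).

\bibitem[HL10]{HuybrechtsLehn} D.~Huybrechts and M.~Lehn, \emph{The geometry of moduli spaces of sheaves}, second edition, Cambridge University Press, 2010.

\bibitem[KLS06]{KLS} D.~Kaledin, M.~Lehn and C.~Sorger, \emph{Singular symplectic moduli spaces}, Invent. Math. \textbf{164} (2006).

\bibitem[Kne79]{Kneser} M.~Kneser, \emph{Normalteiler ganzzahliger Spingruppen}, J. Reine Angew. Math. \textbf{311/312} (1979).

\bibitem[LMP24]{LMP} C.~Lehn, G.~Mongardi and G.~Pacienza, \emph{The Morrison--Kawamata cone conjecture for singular symplectic varieties}, Selecta Math. \textbf{30} (2024).

\bibitem[Mrg91]{Margulis} G.~A.~Margulis, \emph{Discrete subgroups of semisimple Lie groups}, Springer, 1991.

\bibitem[Mar10]{Markman:Constraints} E.~Markman, \emph{Integral constraints on the monodromy group of the hyperk\"ahler resolution of a symmetric product of a $K3$ surface}, Internat. J. Math. \textbf{21} (2010).

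\bibitem[Mar11]{Markman:Survey} E.~Markman, \emph{A survey of Torelli and monodromy results for holomorphic-symplectic varieties}, in: Complex and differential geometry, Springer Proc. Math. \textbf{8}, 2011.

\bibitem[Mar13]{Markman:Prime} E.~Markman, \emph{Prime exceptional divisors on holomorphic symplectic varieties and monodromy reflections}, Kyoto J. Math. \textbf{53} (2013).

\bibitem[Mar23]{Markman:Kummer} E.~Markman, \emph{The monodromy of generalized Kummer varieties and algebraic cycles on their intermediate Jacobians}, J. Eur. Math. Soc. \textbf{25} (2023).

\bibitem[Men22]{Menet} G.~Menet, \emph{Thirty-three deformation classes of compact hyperk\"ahler orbifolds}, preprint (2022).

\bibitem[Mon16]{Mongardi} G.~Mongardi, \emph{On the monodromy of irreducible symplectic manifolds}, Algebr. Geom. \textbf{3} (2016).

\bibitem[MR21]{MongardiRapagnetta} G.~Mongardi and A.~Rapagnetta, \emph{Monodromy and birational geometry of O'Grady's sixfolds}, J. Math. Pures Appl. \textbf{146} (2021).

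\bibitem[Mum66]{Mumford} D.~Mumford, \emph{On the equations defining abelian varieties I}, Invent. Math. \textbf{1} (1966).

\bibitem[Nam01]{Namikawa} Y.~Namikawa, \emph{A note on symplectic singularities}, arXiv:math/0101028.

\bibitem[OG22]{OGrady} K.~G.~O'Grady, \emph{Theta groups and projective models of hyperk\"ahler varieties}, preprint (2022).

\bibitem[Ono22]{Onorati} C.~Onorati, \emph{On the monodromy group of desingularised moduli spaces of sheaves on K3 surfaces}, J. Algebraic Geom. \textbf{31} (2022).

\bibitem[OPR24]{OPR} C.~Onorati, A.~Perego and A.~Rapagnetta, \emph{Locally trivial monodromy of moduli spaces of sheaves on K3 surfaces}, Trans. Amer. Math. Soc. \textbf{377} (2024).

\bibitem[PR23]{PR1} A.~Perego and A.~Rapagnetta, \emph{Irreducible symplectic varieties from moduli spaces of sheaves on K3 and Abelian surfaces}, Algebr. Geom. \textbf{10} (2023).

\bibitem[PR24]{PR2} A.~Perego and A.~Rapagnetta, \emph{The second integral cohomology of moduli spaces of sheaves on K3 and Abelian surfaces}, Adv. Math. \textbf{440} (2024).

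\bibitem[PlR94]{PlatonovRapinchuk} V.~Platonov and A.~Rapinchuk, \emph{Algebraic groups and number theory}, Academic Press, 1994.

\bibitem[PrR83]{PrasadRaghunathan} G.~Prasad and M.~S.~Raghunathan, \emph{On the congruence subgroup problem: determination of the ``metaplectic kernel''}, Invent. Math. \textbf{71} (1983).

\bibitem[Rag86]{Raghunathan} M.~S.~Raghunathan, \emph{On the congruence subgroup problem}, Publ. Math. IH\'ES \textbf{46} (1976); part II, Invent. Math. \textbf{85} (1986).

\bibitem[Sol22]{Soldatenkov} A.~Soldatenkov, \emph{Deformation principle and Andr\'e motives of projective hyperk\"ahler manifolds}, Int. Math. Res. Not. (2022).

\bibitem[Ver13]{Verbitsky} M.~Verbitsky, \emph{Mapping class group and a global Torelli theorem for hyperk\"ahler manifolds}, Duke Math. J. \textbf{162} (2013); errata, \textbf{169} (2020).

\bibitem[Yos01]{Yoshioka} K.~Yoshioka, \emph{Moduli spaces of stable sheaves on abelian surfaces}, Math. Ann. \textbf{321} (2001).

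\end{thebibliography}

\end{document}
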